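\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pt}{\partial}
\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\jb}{{\overline{\jmath}}}
\newcommand{\ii}{\sqrt{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\begin{document}

\title[Variation of lengths and Lagrangian volumes]{Variation of geodesic
lengths and Lagrangian volumes in families of K\"ahler-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Levi form of a geodesic length function on Teichm\"uller space can be
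expressed by harmonic Beltrami differentials. We extend this formula to
families of canonically polarized manifolds of any dimension, with minimal
Lagrangian submanifolds in the place of closed geodesics. The logarithm of
their volume is strictly plurisubharmonic in effective families. In dimension
one the method gives strict plurisubharmonicity of the logarithm of length
functions for hyperbolic conical metrics of all weights between $0$ and $1$;
this fails for small negative weights. Finally, we show that in every dimension
greater than one the length of the shortest geodesic in a free homotopy class
can fail to be plurisubharmonic.
\end{abstract}

\maketitle

\section{Introduction}
Geodesic length functions connect the hyperbolic geometry of Riemann surfaces
with the function theory of Teichm\"uller space.

Wolpert showed in \cite{wo87,wo08} that they are convex along Weil-Petersson
geodesics and that their logarithms are strictly plurisubharmonic. Yeung
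\cite{ye} used a negative power of a sum of lengths to obtain a bounded
plurisubharmonic exhaustion, and Wolf \cite{wolf} computed the Weil-Petersson
Hessian. Axelsson and Schumacher \cite{as1,as2} took up the subject for
families of K\"ahler-Einstein manifolds. For one dimensional fibers they
expressed the second variation by the harmonic Beltrami differentials $A_i$.
Kim, Wan and Zhang \cite{kwz} extended this to the energy of harmonic maps into
hyperbolic surfaces, and pointed out that a summand
$\frac1{4\ell}\int A_i\int A_\jb$ in \cite{as2} has to be omitted. With this
correction the result is as follows.

\begin{theorem*}[\cite{as2,kwz}]
The length $\ell$ of a differentiable family of closed geodesics $\gamma_s$ in
a holomorphic family of compact hyperbolic Riemann surfaces satisfies
\begin{equation}\label{eq:old}
\frac{\pt^2\ell}{\pt s^i\pt s^\jb}=\frac12\int_{\gamma_s}\Big(
(\Box+1)^{-1}(A_i\cdot A_\jb)+\big(-\tfrac{D^2}{dt^2}+2\big)^{-1}(A_i)\cdot
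A_\jb\Big).
\end{equation}
\end{theorem*}

For fibers of higher dimension the expression in \cite{as2} still contains the
unknown variation of the geodesic, and its sign is not determined. For conical
metrics the results are stated there for weights $\geq1/2$. We address both
restrictions.

A closed geodesic on a Riemann surface is a minimal Lagrangian submanifold, and
it is in this form that \eqref{eq:old} generalizes. Let $A_i^L$ denote the
trace of the harmonic Kodaira-Spencer form $A_i$ along a Lagrangian
submanifold, and $\Delta\geq0$ the Laplacian of the submanifold. The main
result is:

\begin{theorem*}
Let $f:\cX\to S$ be a holomorphic family of canonically polarized manifolds of
any dimension $n$, equipped with K\"ahler-Einstein metrics. The volume $V$ of a
differentiable family of compact, immersed, minimal Lagrangian submanifolds
$L_s$ of the fibers satisfies
\begin{align*}
\frac{\pt V}{\pt s^i}&=\frac12\int_{L_s}A^L_i,\\
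\frac{\pt^2V}{\pt s^i\pt s^\jb}&=\frac12\int_{L_s}\Big(
(\Box+1)^{-1}(A_i\cdot A_\jb)+(\Delta+2)^{-1}(A^L_i)\cdot\ol{A^L_j}\Big).
\end{align*}
\end{theorem*}

For $n=1$ this is \eqref{eq:old}. Nothing is assumed about the sectional
curvature of the fibers or the second fundamental form of $L_s$, and neither
appears in the formula. By a theorem of Lotay and Pacini \cite{lp2}, every
compact oriented minimal Lagrangian submanifold of one fiber belongs locally to
such a family.

\begin{corollary*}
With a positive function $P_n$ of the diameter of the fiber,
$$
\frac{\pt^2\log V}{\pt s^i\pt s^\jb}\geq\frac12P_n(d(\cX_s))\,G^{WP}_{i\jb}
$$
as Hermitian matrices, where $G^{WP}$ is the Weil-Petersson metric. Hence
$\log V$ is strictly plurisubharmonic for effective families.
\end{corollary*}

An upper estimate and an application to minimal Lagrangian diffeomorphisms are
given in Section~\ref{se:second}.

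The proof uses the $J$-volume and the Maslov form of totally real
submanifolds, which were studied by Borrelli \cite{bo} and by Lotay and Pacini
\cite{lp1,lp2}. In a fixed manifold of negative Ricci curvature, stability and
convexity properties of the volume are known from \cite{oh,lp1,pa}, and the
idea of deriving them from the curvature of the canonical bundle is found in
\cite{lp2}. We extend the Maslov form to the directions in which the complex
structure varies, and evaluate it on the complex tangent vectors of the union
of the $L_s$. This leads to an identity that does not require the Einstein
equation. For curves it yields a minimum principle of Kiselman type for
singular metrics (Theorem~\ref{th:min}), from which we obtain:

\begin{theorem*}
Equip the Riemann surfaces of genus $p$ with $m$ marked points with hyperbolic
conical metrics of arbitrary fixed weights $0<\mu_j<1$, where
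$2p-2+\sum\mu_j>0$. Let $\ell_\gamma$ be the infimum of the lengths in an
essential free homotopy class $\gamma$ of the punctured surface. Then
$\log\ell_\gamma$ is strictly plurisubharmonic on the Teichm\"uller space
$\cT_{p,m}$. Formula \eqref{eq:old} holds for closed geodesics that avoid the
cone points.
\end{theorem*}

Here $\gamma$ need not contain a closed geodesic. The theorem is sharp in two
respects. It fails for arbitrarily small negative weights, and in general
$\log\ell_\gamma$ cannot be replaced by $-\ell_\gamma^{-\kappa}$ for any
$\kappa>0$ (Propositions~\ref{pr:neg} and~\ref{pr:power}).

Finally, the geodesic length functions themselves lose their
plurisubharmonicity in higher dimensions.

\begin{theorem*}
For every $n\geq2$ there are a holomorphic family of canonically polarized
$n$-folds and a free homotopy class $\gamma$ such that the length of the
shortest K\"ahler-Einstein geodesic in $\gamma$ is not plurisubharmonic.
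\end{theorem*}

\section{Relative volume forms and K\"ahler-Einstein families}
Let $f:\cX\to S$ be a holomorphic submersion of complex manifolds with fibers
$\cX_s$ of dimension $n$. We use local coordinates $(z^\alpha,s^i)$ with
$f(z,s)=s$, and the summation convention. A {\em relative volume form} is a
Hermitian metric on $\cK_{\cX/S}^{-1}$, given locally by a positive smooth
function $g(z,s)$. For tangent vectors $\xi,\xi'$ of $\cX$ of type $(1,0)$ we
put
$$
\langle\xi,\xi'\rangle_\cX=(\pt\ol\pt\log g)(\xi,\ol{\xi'}).
$$

We speak of a {\em K\"ahler-Einstein family} if the matrix
$g_{\alpha\ol\beta}=\pt_\alpha\pt_{\ol\beta}\log g$ is positive definite and has
determinant $g$. By the theorem of Aubin and Yau, a family of canonically
polarized compact manifolds has exactly one such structure. As in \cite{as2},
lengths in the fibers are normalized by
$\|\dot u\|^2=g_{\alpha\ol\beta}\dot u^\alpha\ol{\dot u^\beta}$, and
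$\Box=-g^{\ol\beta\alpha}\pt_\alpha\pt_{\ol\beta}$.

In a K\"ahler-Einstein family the lift of $\pt_i=\pt/\pt s^i$ orthogonal to the
fibers is
$$
v_i=\pt_i+a_i^\alpha\pt_\alpha,\qquad
a_i^\alpha=-g^{\ol\beta\alpha}\pt_i\pt_{\ol\beta}\log g.
$$
We set
$$
A^\alpha_{i\ol\beta}=\pt_{\ol\beta}a_i^\alpha,\qquad
A_{i\ol\beta\ol\delta}=g_{\alpha\ol\delta}A^\alpha_{i\ol\beta},\qquad
\varphi_{i\jb}=\langle v_i,v_j\rangle_\cX,
$$
and write $A_i\cdot A_\jb$ for the pointwise Hermitian product of $A_i$ and
$A_j$. The K\"ahler condition gives $\pt_\alpha(g\,g^{\ol\beta\alpha})=0$. Hence
$\pt_\alpha(g\,a_i^\alpha)=-g\,g^{\ol\beta\alpha}\pt_ig_{\alpha\ol\beta}=-\pt_ig$,
that is,
\begin{equation}\label{eq:div}
(\pt\log g)(v_i)+\pt_\alpha a_i^\alpha=0.
\end{equation}

We need the following results of Schumacher. The first identity is proved by a
local computation and does not require compact fibers.

\begin{theorem*}[\cite{sch}]
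In a K\"ahler-Einstein family
\begin{equation}\label{eq:phi}
(\Box+1)\varphi_{i\jb}=A_i\cdot A_\jb .
\end{equation}
If $f$ is proper, then $A_i$ is the harmonic representative of the
Kodaira-Spencer class of $\pt_i$, and there is a positive function $P_n$ of the
diameter such that
\begin{equation}\label{eq:P}
\varphi_{i\jb}\geq P_n(d(\cX_s))\,G^{WP}_{i\jb},\qquad\text{where }
G^{WP}_{i\jb}=\int_{\cX_s}A_i\cdot A_\jb .
\end{equation}
\end{theorem*}

A family is called {\em effective} if its Kodaira-Spencer map is everywhere
injective.

\section{Families of minimal Lagrangian submanifolds}
In this section $g$ is any relative volume form. Let $L$ be a compact real
$n$-manifold without boundary, not necessarily orientable, with local
coordinates $x^k$ and derivatives $\pt_k=\pt/\pt x^k$. Let
$$
u:S\times L\to\cX,\qquad f(u(s,x))=s,
$$
be a smooth family of totally real immersions. This means that
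$J=\det(\pt_ku^\alpha)$ vanishes nowhere. We denote the immersed submanifolds
by $L_s$ and the inverse of the matrix $(\pt_ku^\alpha)$ by $(M^k_\alpha)$. Put
$$
\rho=(g\circ u)^{1/2}|J|,\qquad \int_{L_s}F=\int_LF\rho\,dx,\qquad
V(s)=\int_{L_s}1.
$$
The density $\rho\,dx$ is independent of the coordinates. On $S\times L$ we
define the purely imaginary $1$-form
\begin{equation}\label{eq:theta}
\begin{split}
\theta&=u^*(\pt\log g)+d\log J-d\log\rho\\
&=\tfrac12\big(u^*(\pt\log g-\ol\pt\log g)+d\log J-d\log\ol J\big).
\end{split}
\end{equation}
It is globally defined. Indeed, a change of the $z^\alpha$ multiplies $J$ by a
holomorphic function and divides $g$ by its squared modulus, and a change of
the $x^k$ alters $J/\rho$ at most by a sign. We have
\begin{equation}\label{eq:dtheta}
d\theta=-u^*(\pt\ol\pt\log g).
\end{equation}

\begin{definition}
The family $u$ is called stationary if $\theta$ vanishes on all vectors tangent
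to $L$.
\end{definition}

This is the condition of $J$-minimality in \cite{lp2}. The next lemma is well
known (cf.\ \cite{oh,lp2}).

\begin{lemma}\label{le:min}
Suppose that $g$ is the determinant of K\"ahler metrics on the fibers, not
necessarily Einstein, for which the $L_s$ are Lagrangian. Then $\rho\,dx$ is
the Riemannian density of $L_s$, and $u$ is stationary if and only if all $L_s$
are minimal.
\end{lemma}
\begin{proof}
Let $(\ ,\ )$ be the Hermitian metric of a fiber, $h$ its real part and $I$ the
complex structure. Since $L_s$ is Lagrangian, the Hermitian Gram matrix of the
vectors $(\pt_ku^\alpha)\pt_\alpha$ is real. It is therefore the matrix of the
induced metric, and its determinant is $g|J|^2=\rho^2$.

Let $e_k$ be a local orthonormal frame of $L_s$. The vectors
$\epsilon_k=e_k(u^\alpha)\pt_\alpha$ form a unitary frame with
$\det(\epsilon_k^\alpha)=\pm J/\rho$. As
$\pt_\gamma\log g=\Gamma^\alpha_{\alpha\gamma}$, we find for $e$ tangent to $L$
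$$
\theta(e)=\sum_k(\nabla_e\epsilon_k,\epsilon_k)
=\ii\sum_kh(\nabla_ee_k,Ie_k)=\ii\sum_kh(\nabla_{e_k}e_k,Ie).
$$
The last step is the total symmetry of the second fundamental form of a
Lagrangian submanifold. The vectors $Ie$ span the normal bundle, and the claim
follows.
\end{proof}

In particular, for $n=1$ and any $g$, the stationary families are the families
of closed geodesics of the metrics $g|dz|^2$.

\begin{definition}
For Lagrangian submanifolds in a K\"ahler-Einstein family, and with
$\epsilon_k$ as above, the trace of $A_i$ along $L_s$ is the function
$$
A_i^L=\sum_kA_{i\ol\beta\ol\delta}\,\ol{\epsilon_k^\beta}\,\ol{\epsilon_k^\delta}
=M^k_\alpha A^\alpha_{i\ol\beta}\,\ol{\pt_ku^\beta}.
$$
\end{definition}

The two expressions agree, since
$M^k_\alpha=g_{\alpha\ol\delta}\ol{\epsilon^\delta_k}$ at a point where
$\pt_k=e_k$. For $n=1$ this is the function along a geodesic that is denoted by
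$A_i$ in \eqref{eq:old}.

All constructions commute with the restriction to a holomorphic disk in $S$. By
polarization we may therefore assume $\dim S=1$ in computations, and we then
drop the indices $i,j$.

Since $J\neq0$, there is a unique complex vector field
$$
Z=\pt_s+Z^k\pt_k\quad\text{on }S\times L\quad\text{with}\quad
Z(\ol{u^\beta})=0\text{ for all }\beta.
$$
Thus $u_*Z=\pt_s+b^\alpha\pt_\alpha$, with $b^\alpha=Z(u^\alpha)$, is of type
$(1,0)$. We define
$$
\eta=\theta(Z).
$$

\begin{lemma}\label{le:eta}
We have
\begin{equation}\label{eq:eta}
2\eta=(\pt\log g)(u_*Z)+M^k_\alpha\pt_kb^\alpha,
\end{equation}
and for every smooth function $F$ on $S\times L$
\begin{equation}\label{eq:int}
\frac{\pt}{\pt s}\int_{L_s}F=\int_{L_s}(ZF+\eta F).
\end{equation}
\end{lemma}
\begin{proof}
From $Z(\pt_ku^\alpha)=\pt_kb^\alpha-(\pt_kZ^l)\pt_lu^\alpha$ and
$Z(\pt_k\ol{u^\beta})=-(\pt_kZ^l)\pt_l\ol{u^\beta}$ we get
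$$
Z\log J=M^k_\alpha\pt_kb^\alpha-\pt_kZ^k,\qquad Z\log\ol J=-\pt_kZ^k.
$$
Moreover $(\ol\pt\log g)(u_*Z)=0$. The second line of \eqref{eq:theta} now
gives \eqref{eq:eta}. The same equations, applied to
$\rho^2=(g\circ u)J\ol J$, give $Z\log\rho+\pt_kZ^k=\eta$. Consequently
$$
\pt_s(F\rho)+\pt_k(Z^kF\rho)=(ZF+\eta F)\rho,
$$
and the divergence term integrates to zero.
\end{proof}

\section{First variation of the volume function}
Now let $L_s$ be minimal Lagrangian submanifolds in a K\"ahler-Einstein family.
The function $\eta$ then determines the motion of $L_s$, and is itself
determined by the Kodaira-Spencer form.

\begin{lemma}\label{le:ke}
The vertical vector $w=u_*Z-v$ and the function $\eta$ satisfy
\begin{gather}
w=\sum_ke_k(\eta)\,\epsilon_k,\label{eq:w}\\
(\Delta+2)\eta=A^L.\label{eq:lap}
\end{gather}
\end{lemma}
\begin{proof}
Both $e_k$ and $[Z,e_k]$ are tangent to $L$, so
$d\theta(Z,e_k)=-e_k(\eta)$ by Lemma~\ref{le:min}. On the other hand
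\eqref{eq:dtheta} gives
$$
d\theta(Z,e_k)=-\langle u_*Z,\epsilon_k\rangle_\cX
=-\langle w,\epsilon_k\rangle_\cX .
$$
On the fibers $\langle\ ,\ \rangle_\cX$ is the K\"ahler-Einstein metric, for
which the frame $\epsilon_k$ is unitary. This proves \eqref{eq:w}.

We insert $b^\alpha=a^\alpha\circ u+w^\alpha$ into \eqref{eq:eta}. By the chain
rule and \eqref{eq:div}, the contribution of $v$ is
$$
(\pt\log g)(v)+\pt_\alpha a^\alpha
+M^k_\alpha A^\alpha_{\ol\beta}\,\ol{\pt_ku^\beta}=A^L.
$$
Equation \eqref{eq:w} says that $w^\alpha=Y(u^\alpha)$, where $Y=Y^k\pt_k$ is
the gradient of the complex valued function $\eta$ on $L_s$. So the
contribution of $w$ is
$$
(u^*\pt\log g)(Y)+Y\log J+\pt_kY^k=\theta(Y)+Y\log\rho+\pt_kY^k
=\operatorname{div}Y=-\Delta\eta .
$$
Altogether $2\eta=A^L-\Delta\eta$.
\end{proof}

By \eqref{eq:int} we have $\pt V/\pt s=\int_{L_s}\eta$. Integration of
\eqref{eq:lap} gives the following theorem, which for $n=1$ is
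\cite[Theorem~3.2]{as1}.

\begin{theorem}\label{th:first}
The volume of minimal Lagrangian submanifolds in a K\"ahler-Einstein family has
the first variation
$$
\frac{\pt V}{\pt s^i}=\frac12\int_{L_s}A_i^L.
$$
\end{theorem}

\section{Second variation of the volume function}\label{se:second}
We begin with an identity for arbitrary relative volume forms.

\begin{proposition}\label{pr:gen}
For any stationary family over a disk
\begin{equation}\label{eq:gen}
\frac{\pt^2V}{\pt s\pt\ol s}=\int_{L_s}\Big(\frac12\langle u_*Z,u_*Z\rangle_\cX
+|\eta|^2\Big).
\end{equation}
In particular, over any base, $\log V$ is plurisubharmonic if $\log g$ is.
\end{proposition}
\begin{proof}
We apply the conjugate of \eqref{eq:int} to $\pt V/\pt s=\int_{L_s}\eta$. Since
the result is real,
$$
\frac{\pt^2V}{\pt s\pt\ol s}
=\int_{L_s}\big(\operatorname{Re}(\ol Z\eta)+|\eta|^2\big).
$$
We have $\theta(\ol Z)=-\ol\eta$, and $[Z,\ol Z]$ is tangent to $L$. Hence
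$$
d\theta(Z,\ol Z)=-Z\ol\eta-\ol Z\eta=-2\operatorname{Re}(\ol Z\eta).
$$
By \eqref{eq:dtheta} the left hand side equals
$-\langle u_*Z,u_*Z\rangle_\cX$. This proves \eqref{eq:gen}. The last assertion
follows from $|\pt V/\pt s|^2\leq V\int_{L_s}|\eta|^2$.
\end{proof}

\begin{theorem}\label{th:main}
Let $L_s$ be a differentiable family of compact, immersed, minimal Lagrangian
submanifolds in a K\"ahler-Einstein family. Then
\begin{equation}\label{eq:main}
\frac{\pt^2V}{\pt s^i\pt s^\jb}=\frac12\int_{L_s}\Big(\varphi_{i\jb}
+(\Delta+2)^{-1}(A_i^L)\cdot\ol{A_j^L}\Big).
\end{equation}
For compact fibers $\varphi_{i\jb}=(\Box+1)^{-1}(A_i\cdot A_\jb)$.
\end{theorem}
\begin{proof}
The vectors $v$ and $w$ are orthogonal, so \eqref{eq:w} gives
$\langle u_*Z,u_*Z\rangle_\cX=\varphi+\sum_k|e_k(\eta)|^2$. After integration by
parts, \eqref{eq:gen} becomes
$$
\frac{\pt^2V}{\pt s\pt\ol s}
=\frac12\int_{L_s}\big(\varphi+\eta\cdot\ol{(\Delta+2)\eta}\big).
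$$
Now use \eqref{eq:lap} and \eqref{eq:phi}.
\end{proof}

\begin{corollary}\label{co:est}
For a family of canonically polarized manifolds
$$
\frac{\pt^2\log V}{\pt s^i\pt s^\jb}\geq
\frac1{2V}\int_{L_s}(\Box+1)^{-1}(A_i\cdot A_\jb)\geq
\frac12P_n(d(\cX_s))\,G^{WP}_{i\jb}.
$$
If $\dim S=1$ and $\|A\|_0$ is the supremum norm on $\cX_s$, then
$$
\frac{\pt^2\log V}{\pt s\pt\ol s}\leq\frac1V\frac{\pt^2V}{\pt s\pt\ol s}
\leq\frac{n+2}4\|A\|_0^2.
$$
\end{corollary}
\begin{proof}
The operator $(\Delta+2)^{-1}$ is positive, has norm $1/2$, and acts on the
constants as $1/2$. Therefore
$$
\frac1{4V}\Big|\int_{L_s}A^L\Big|^2\leq
\frac12\int_{L_s}(\Delta+2)^{-1}(A^L)\cdot\ol{A^L}\leq
\frac14\int_{L_s}|A^L|^2.
$$
The first term equals $|\pt V/\pt s|^2/V$ by Theorem~\ref{th:first}. Together
with \eqref{eq:P} this gives the lower estimate. For the upper one we use
$|A^L|^2\leq n\|A\|_0^2$ and the bound $\varphi\leq\|A\|_0^2$, which follows from
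\eqref{eq:phi} by the maximum principle.
\end{proof}

Families $L_s$ arise as follows. A compact oriented minimal Lagrangian
submanifold of a fiber is strictly stable \cite{oh}. By the implicit function
theorem it extends to a locally unique differentiable family of minimal
submanifolds of the nearby fibers. These are Lagrangian, because minimal
Lagrangian submanifolds persist under small deformations of a negative
K\"ahler-Einstein structure \cite{lp2}. One can start, for instance, with (the
orientation cover of) a component of the real locus of a fiber defined over
$\mathbb R$.

There is also a global example. Let $\cT_p$ be the Teichm\"uller space of genus
$p\geq2$. For $X,X'\in\cT_p$ there is a unique diffeomorphism $X\to X'$,
compatible with the markings, whose graph is a minimal Lagrangian surface in
$X\times\ol{X'}$ \cite{la,schoen}. Let $V(X,X')$ be the area of the graph.
Bonsante, Mondello and Schlenker \cite{bms} proved that it is Weil-Petersson
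convex in each variable separately. The surfaces $X\times\ol{X'}$ form an
effective holomorphic family over $\cT_p\times\ol{\cT_p}$. By uniqueness and the
preceding paragraph the graphs vary differentiably. Corollary~\ref{co:est} thus
gives a statement in both variables jointly.

\begin{corollary}
The function $\log V(X,X')$ is strictly plurisubharmonic on
$\cT_p\times\ol{\cT_p}$.
\end{corollary}

\section{Length functions for singular metrics}
In this section and the next, $f:\cX\to S$ is a holomorphic family of compact
Riemann surfaces of genus $p$ over a connected base, with disjoint holomorphic
sections $D_1,\ldots,D_m$, $m\geq1$. Let $D$ be their union and
$\cX'=\cX\setminus D$. Near $D_j$ we use coordinates in which $D_j=\{z=0\}$.

Let $\gamma$ be a locally constant family of free homotopy classes of the
fibers $\cX'_s$. Given metrics $g|dz|^2$ on these fibers, we denote by
$\ell_\gamma(s)$ the infimum of $\int g^{1/2}|dz|$ over the piecewise smooth
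loops in $\gamma$.

\begin{theorem}\label{th:min}
Suppose that $\log g$ is plurisubharmonic on $\cX'$; no regularity or
completeness is assumed. Then $\log\ell_\gamma$ is plurisubharmonic or
identically $-\infty$.
\end{theorem}

For rotation invariant metrics on $\C^*$ and the class of the unit circle we
have $\ell_\gamma=2\pi\inf_z|z|g^{1/2}$. In this case the theorem is an
instance of Kiselman's minimum principle \cite{ki}.

\begin{proof}
We may assume that $\gamma$ is nontrivial and that $S$ is a small ball. As $D$
is relatively ample, $\cX'$ is Stein, and for some $N\geq2$ there is a
holomorphic section $\sigma$ of $\cK_{\cX/S}(ND)$ without zeros on $D$. Since
$\cX'$ has the homotopy type of a graph, $\cK_{\cX'/S}$ is trivial, and we may
treat $\log g$ as a function. On a Stein manifold every plurisubharmonic
function is a decreasing limit of smooth strictly plurisubharmonic functions
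\cite[Theorem~5.5]{fn}. Let $\log g'_\nu\downarrow\log g$ be such a sequence
and put
$$
g_\nu=g'_\nu+|\sigma|^2/\nu .
$$
Again $\log g_\nu$ is smooth, strictly plurisubharmonic and decreases to
$\log g$.

Fix $\nu$. The metrics $g_\nu|dz|^2$ have negative curvature. Near a puncture
they dominate a positive multiple of $|d(1/z)|^2$. Hence they are complete, and
a loop of bounded length that comes sufficiently close to a puncture lies in a
Euclidean disk of the coordinate $1/z$ and is contractible. Minimizing
sequences in $\gamma$ therefore stay in a compact set, and $\gamma$ contains a
closed geodesic.

By negative curvature this geodesic is nondegenerate, so it extends to a
differentiable family of closed geodesics in the nearby fibers. Each of them
minimizes length in its class, as the fibers are complete and negatively
curved. By Lemma~\ref{le:min} and Proposition~\ref{pr:gen}, the length function
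$\ell_{\gamma,\nu}$ of $g_\nu$ has a plurisubharmonic logarithm.

By monotone convergence the $g_\nu$-length of each loop decreases to its
$g$-length. Interchanging the two infima, we get
$\log\ell_{\gamma,\nu}\downarrow\log\ell_\gamma$, which proves the claim.
\end{proof}

\section{Conical metrics of arbitrary weights}
Let $\mu_j<1$ be real numbers with $2p-2+\sum\mu_j>0$. By \cite{mc,tr} each
$\cX'_s$ carries a unique metric $g|dz|^2$ with $\pt_z\pt_{\ol z}\log g=g$ such
that
$$
\psi=\log g+\mu_j\log|z|^2
$$
is bounded near the $j$-th puncture. Its cone angles are $2\pi(1-\mu_j)$.
Families of such metrics were studied by Schumacher and Trapani \cite{st}, and
Guenancia \cite{gu} proved the semipositivity of fiberwise conical
K\"ahler-Einstein metrics on compact K\"ahler total spaces. We give direct
proofs of the two lemmas that we need. Subscripts of $\psi$ denote derivatives.

\begin{lemma}\label{le:smooth}
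Away from $D$ the metric $g$ is smooth in $(\mu,z,s)$. Near $D_j$ the function
$\psi$ and all its derivatives with respect to $\mu,s,\ol s$ are continuous.
\end{lemma}
\begin{proof}
Locally over $S$ choose a differentiable trivialization $\cX\simeq S\times X$
that is given by the coordinates $(z,s)$ near each $D_j$. Let $g^0$ be a smooth
family of metrics on the compact fibers, with Laplacians $\Box^0_s$. Let
$\lambda_j$ be smooth on $\cX\setminus D_j$ and equal to $\log|z|^2$ near $D_j$,
and put $\lambda=\sum\mu_j\lambda_j$. If we write $g=e^{\chi-\lambda}g^0$, the
curvature equation reads
$$
\Box^0_s\chi+e^{\chi-\lambda}=k,
$$
where $k$ is smooth in all variables. For $q>1$ close to $1$, the function
$e^{-\lambda}\in L^q(X)$ depends smoothly on $(\mu,s)$, and the bounded solution
$\chi$ lies in $W^{2,q}(X)\subset C^0(X)\cap W^{1,2}(X)$. The linearization
$\Box^0_s+e^{\chi-\lambda}:W^{2,q}\to L^q$ has index zero, and it is injective by
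integration by parts. The implicit function theorem shows that
$\chi\in W^{2,q}(X)$ depends smoothly on $(\mu,s)$. Interior elliptic regularity
completes the proof.
\end{proof}

Thus $\cX'\to S$ is a K\"ahler-Einstein family, and \eqref{eq:phi} holds on
$\cX'$.

\begin{lemma}\label{le:pos}
Let $0<\mu_j<1$. Then $\varphi_{i\jb}$ is the unique bounded solution of
\eqref{eq:phi} on $\cX'_s$. If the family of pointed surfaces is effective,
then locally over $S$ there is a $c>0$ with
$\varphi_{i\jb}\geq c\,\delta_{ij}$ on all of $\cX'$.
\end{lemma}
\begin{proof}
Fix a tangent direction $\pt_s$ and a puncture of weight $\mu$. Differentiating
$\psi_{z\ol z}=e^\psi|z|^{-2\mu}$, we get
$(\psi_s)_{z\ol z}=O(|z|^{-2\mu})$ as an equation in $L^q$, with $\psi_s$
bounded. The representation of $\psi_s$ by a Newtonian potential gives, near
$z=0$,
$$
|\psi_{s\ol z}|\leq C+C\int_{|t|<1}\frac{d^2t}{|t|^{2\mu}|z-t|}
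\leq C'|z|^{-\mu}.
$$
Indeed, the integral is $O(1)$, $O(\log(1/|z|))$ or $O(|z|^{1-2\mu})$ for
$\mu<1/2$, $\mu=1/2$ or $\mu>1/2$ respectively. As $g$ is comparable to
$|z|^{-2\mu}$, we obtain
\begin{equation}\label{eq:bd}
\varphi=\psi_{s\ol s}-g^{-1}|\psi_{s\ol z}|^2=O(1),\qquad
a^z=-g^{-1}\psi_{s\ol z}=O(|z|^\mu).
\end{equation}

Let $F$ be a bounded real function on $\cX'_s$ with $(\Box+1)F\geq0$. Then
$\max(-F,0)$ is bounded and subharmonic. It extends across the punctures, so it
is constant, and the inequality forces the constant to be zero. Thus $F\geq0$.
This proves uniqueness, and also $\varphi\geq0$.

By the strong maximum principle either $\varphi>0$ or $\varphi\equiv0$ on
$\cX'_s$. In the second case $A\equiv0$, so the lift $v$ is holomorphic on
$\cX'_s$. By \eqref{eq:bd} it extends to a holomorphic lift on $\cX_s$ that is
tangent to $D$. This is impossible in an effective family.

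It remains to bound $\varphi$ from below near a puncture. Put
$F_0=1+C|z|^{2-2\mu}$. Choose first $C$ and then $r$ such that
$\pt_z\pt_{\ol z}F_0\geq2g$ and $F_0\leq2$ for $0<|z|\leq r$. Then
$(\Box+1)F_0\leq0$ there. Let $c_0$ be the minimum of $\varphi$ on $|z|=r$. The
above maximum principle, applied on the punctured disk to $\varphi-c_0F_0/2$,
gives $\varphi\geq c_0/2$. The numbers $C$ and $r$ can be chosen locally
uniformly in $s$ and independently of the direction. Outside the disks
$|z|<r$, the matrix $\varphi_{i\jb}$ is locally over $S$ uniformly positive by
compactness, and the claim follows.
\end{proof}

We call $\gamma$ {\em essential} if it cannot be represented in a disk
containing at most one puncture. Sufficiently short loops lie in such disks, so
$\ell_\gamma>0$ for essential classes.

\begin{theorem}\label{th:cone}
Let $0<\mu_j<1$. For every essential class $\gamma$ the function
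$\log\ell_\gamma$ is continuous and strictly plurisubharmonic on $\cT_{p,m}$.
For every differentiable family of closed geodesics in $\cX'$, formula
\eqref{eq:old} holds, where $(\Box+1)^{-1}$ denotes the bounded solution.
\end{theorem}
\begin{proof}
In the trivialization of Lemma~\ref{le:smooth} nearby fibers are bi-Lipschitz
equivalent with constants tending to $1$. This gives continuity. By
Lemma~\ref{le:pos} the function $\log g-c|s|^2$ is plurisubharmonic on $\cX'$,
locally over the base. Theorem~\ref{th:min}, applied to $e^{-c|s|^2}g$, shows
that $\log\ell_\gamma-c|s|^2/2$ is plurisubharmonic. The formula follows from
Theorem~\ref{th:main} and Lemma~\ref{le:pos}.
\end{proof}

We now show that the theorem does not extend to cone angles greater than
$2\pi$.

\begin{proposition}\label{pr:neg}
Let $\gamma$ be a closed geodesic on a compact hyperbolic Riemann surface $X$,
and $s_0\in X\setminus\gamma$. For $s$ near $s_0$ equip $X$ with the conical
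metric of weight $\mu$ at $s$. For all sufficiently small negative $\mu$ the
function $\ell_\gamma(s)$ is strictly superharmonic near $s_0$.
\end{proposition}
\begin{proof}
For $\mu=0$ the metric is the hyperbolic metric $g_X$. By
Lemma~\ref{le:smooth} the geodesic $\gamma$ extends to a family of closed
geodesics with smooth length $\ell(\mu,s)$. For $\mu\leq0$ the metric is locally
CAT(0), so these geodesics minimize length and $\ell(\mu,s)=\ell_\gamma(s)$.

The function $G(z,s)=\pt_\mu\log g|_{\mu=0}$ satisfies $(\Box+1)G=0$ for
$z\neq s$, and $G+\log|z-s|^2$ is bounded near $z=s$. It is thus a positive
constant multiple of the kernel of $(\Box+1)^{-1}$, which is positive and
symmetric. It follows that
$$
H(s):=\pt_\mu\ell(0,s)=\frac12\int_\gamma G(\cdot,s)
$$
is positive and satisfies $\pt_s\pt_{\ol s}H=g_XH$ near $s_0$. Since
$\ell(0,s)$ is constant, $\pt_s\pt_{\ol s}\ell=\mu g_XH+O(\mu^2)$.
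\end{proof}

Nor can the logarithm be replaced by a negative power.

\begin{proposition}\label{pr:power}
Let $0<\mu_j<1$ and $\mu_1+\mu_2<1$. Then there is an essential class $\gamma$
such that $-\ell_\gamma^{-\kappa}$ is not plurisubharmonic on $\cT_{p,m}$ for
any $\kappa>0$.
\end{proposition}
\begin{proof}
On a fixed surface take a coordinate disk $|z|<1$. Place the first two points
at $0$ and $s$, where $0<|s|<1/4$, and keep the others fixed outside the disk.
The class $\gamma$ of the circle $|z|=2|s|$ is locally constant. It is
essential, since $p=0$ forces $m\geq4$.

The continuous function $\Psi=\log g+\mu_1\log|z|^2+\mu_2\log|z-s|^2$ satisfies
$\pt_z\pt_{\ol z}\Psi=g\geq e^\Psi/4$ on the disk in the sense of distributions.
The Ahlfors-Schwarz lemma gives $e^\Psi\leq8(1-|z|^2)^{-2}$. Measuring the
circle $|z|=2|s|$, we find $\ell_\gamma(s)\leq C|s|^{\delta}$ with
$\delta=1-\mu_1-\mu_2>0$. So the mean of $-\ell_\gamma^{-\kappa}$ over $|s|=e^t$
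is at most $-C^{-\kappa}e^{-\kappa\delta t}$. If the function were subharmonic,
this mean would be convex in $t$, and hence bounded below by an affine
function. This fails as $t\to-\infty$.
\end{proof}

\section{Closed geodesics in higher dimensions}
We use a pencil of Godeaux surfaces. Let $\zeta=e^{2\pi\ii/5}$ and
$$
\tau(x_0:x_1:x_2:x_3)=(x_0:\zeta x_1:\zeta^{-1}x_2:\zeta^2x_3).
$$
Consider the $\tau$-invariant quintics
$$
Y_s=\{x_1^5+x_2^5+x_3^5+x_0^3x_1x_2=s\,x_0^5\}\subset\mathbb P^3 .
$$
They are smooth along $x_0=0$. Let $S\subset\C$ be the complement of the
finitely many critical values of $x^5+y^5+z^5+xy$; note that $0\notin S$. For
$s\in S$ the surface $Y_s$ is smooth and simply connected, with canonical bundle
$\mathcal O(1)$. It misses the four coordinate points, which are the only fixed
points of $\tau,\ldots,\tau^4$.

Hence the surfaces $\cX_s=Y_s/\langle\tau\rangle$ form a holomorphic family of
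canonically polarized manifolds over $S$. Let $\gamma$ be the free homotopy
class of the loops that lift to a path from some point $y$ to $\tau(y)$. Let
$\ell_\gamma(s)$ be the length of a shortest closed geodesic in $\gamma$ for the
K\"ahler-Einstein metric. This is a positive continuous function on $S$.

\begin{theorem}\label{th:god}
The function $\ell_\gamma$ is bounded on $S$ and tends to $0$ as $s\to0$.
Consequently $\Phi\circ\ell_\gamma$ is not subharmonic for any strictly
increasing function $\Phi:(0,\infty)\to\mathbb R$.
\end{theorem}
\begin{proof}
We use the classical length-area method. The K\"ahler-Einstein form $\omega$
represents $2\pi c_1(\cK)$. A $\tau$-invariant plane section of $Y_s$ therefore
has $\omega$-area $10\pi$, and its image $B$ in $\cX_s$ has area at most $2\pi$.

Let $\iota:\{r<|w|<R\}\to B$ be holomorphic and at most $N$-to-one, and suppose
that it maps the circles $|w|=t$ to loops in $\gamma$. Write
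$\iota^*\omega=\ii\lambda\,dw\wedge d\ol w$. The Cauchy-Schwarz inequality gives
$\ell_\gamma(s)^2\leq2\pi\int_0^{2\pi}\lambda(te^{\ii\vartheta})\,t^2\,d\vartheta$.
Integrating against $dt/t$ we obtain
\begin{equation}\label{eq:la}
\ell_\gamma(s)^2\log(R/r)\leq\pi\int\iota^*\omega\leq2\pi^2N.
\end{equation}

First take the section $x_0=0$. It is the Fermat curve for every $s$, with the
same action of $\tau$. As it is connected, its quotient $B$ contains a real
analytic loop in $\gamma$. This loop extends to a nonconstant holomorphic map
from a neighborhood of a closed annulus to $B$. So \eqref{eq:la} holds with
$r,R,N$ independent of $s$, and $\ell_\gamma$ is bounded.

Next take the section $x_3=0$, whose affine equation is $xy+x^5+y^5=s$. Let
$|s|^{1/2}<|x|<1/4$. On the circle $|y|=2|x|$ we have
$$
|x^5+y^5-s|\leq33|x|^5+|s|<2|x|^2=|xy|.
$$
By Rouch\'e's theorem there is exactly one solution $y(x)$ with $|y|<2|x|$. It
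is holomorphic in $x$, and $y(\zeta x)=\zeta^{-1}y(x)$ by uniqueness. Thus
$w=x^5\mapsto(1:x:y(x):0)$ defines an injective holomorphic map from the annulus
$|s|^{5/2}<|w|<4^{-5}$ to $\cX_s$, and it sends the circles to loops in
$\gamma$. By \eqref{eq:la},
$$
\ell_\gamma(s)^2\leq\frac{4\pi^2}{5\log\big(1/(16|s|)\big)}
\qquad\text{for }s\in S,\ |s|<1/16.
$$

Therefore $\Phi\circ\ell_\gamma$ is nonconstant and bounded above on the
complement of a finite subset of $\C$. By Liouville's theorem it is not
subharmonic.
\end{proof}

For $n>2$ we multiply the fibers by a fixed canonically polarized manifold of
dimension $n-2$. The K\"ahler-Einstein metric is the product metric, and
$\ell_\gamma$ does not change. This proves the last theorem of the
introduction.

The function in Theorem~\ref{th:god} is a minimum and may have corners. The
argument does not decide whether plurisubharmonicity can also fail along a
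single differentiable family of closed geodesics.

\end{document}
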